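\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\O{{\mathcal O}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\ord{\mathrm{ord}}
\def\et{{\text{\'et}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[Conjugate eigenvectors]
{Conjugate eigenvectors and semistability of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Silverberg and Zarhin that
detects semistability of an abelian variety on a higher \'etale
cohomology group with finite coefficients, including its sharp form in
the non-extremal degrees. A congruence between two Galois conjugate
eigenvectors takes the place of the modular and integral representation
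theory in the original proof. The extra hypotheses made there in residue
characteristic $2$ are also removed.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $F$ is a field with a discrete valuation $v$ of residue
characteristic $p\ge 0$, and $X$ is an abelian variety of dimension $d$
over $F$. Write $\bar X$ for its base change to a separable closure of
$F$, and $I$ for an absolute inertia group at $v$. By a theorem of
Grothendieck (3.5 and 3.8 of \cite{SGA7}), semistability of $X$ at $v$
amounts to the vanishing of all the operators $(\sigma-1)^2$,
$\sigma\in I$, on the $\ell$-adic Tate module, for a prime $\ell\ne p$.
Raynaud (4.7 of \cite{SGA7}) found a sufficient condition at finite
level, namely that $I$ fix the $n$-torsion for some $n\ge 3$ not
divisible by $p$. Silverberg and Zarhin (see \cite{degree} and
\cite{banff}) showed that when $n\ge 5$, the $n$-torsion can stand in
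for the Tate module in Grothendieck's criterion.

In \cite{SZ} they extended this to the groups
$H^k_\et(\bar X,\Z/n\Z)$ with $0<k<2d$. Suppose $r>k$, and $n$ avoids an
explicit finite set $N(r)$. For odd $k$, the operators $(\sigma-1)^r$
all vanish on this group exactly when $X$ is semistable. For even $k$,
they all vanish exactly when $X$ is semistable or ``briefly unstable'';
the latter means roughly that the reduction is purely additive and a
quadratic extension makes it semistable. There is also a version with
signs for odd $k$. This is Theorem 5.10 of \cite{SZ}. Theorem 6.1 of
that paper sharpens it, replacing $N(r)$ by a smaller set $N'(r)$ when
$2\le k\le 2d-2$. Our purpose (see Theorem \ref{main}) is to prove both
theorems by a single short argument. The only results on reduction that
we quote are the basic facts from \cite{SGA7} listed in Theorem
\ref{groth}, all of which are used in \cite{SZ} as well.

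The proof in \cite{SZ}, which is the only one known to us, has two long
steps. The first is the boundary case $n=\ell^m$, $r=m(\ell-1)$,
$\ell\ge 5$ (3.10--3.12 of \cite{SZ}). It combines an induction that
reduces to semisimple operators, a splitting theorem for lattices
(Theorem 6.8 of \cite{variations}), and the results of Almkvist and
Fossum \cite{AF} on exterior powers of Jordan blocks in characteristic
$\ell$. We need none of the three. The idea is that the $\ell$-th
cyclotomic extension of $\Q_\ell$ is totally ramified, so an integral
eigenvector over this field is congruent to its Galois conjugates modulo
the maximal ideal. In a quotient of the $k$-th exterior power this
yields two congruent eigenvectors. The operator $(\sigma-1)^r$ kills one
and multiplies the other by $\ell^m$ times a unit, and so it cannot be
divisible by $\ell^m$.

The second long step (in Theorem 5.5 of \cite{SZ}) shows that brief
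instability makes every element of $I$ unipotent up to sign, by a case
analysis of tame and wild inertia. We obtain this in a few lines from
the Weil pairing, adapting a duality argument from the proof of Theorem
4.2 of \cite{inertia}. The remaining ingredients are due to Silverberg
and Zarhin, and are reproved here: Lemmas \ref{echelon}--\ref{sign}, the
use of independence of $\ell$ when $n$ has several prime factors, and
the argument for (b)$\Rightarrow$(a) in Theorem \ref{signs}. For a
related use of quadratic twists when $d=k=2$ and $p\ne2$, see
\cite{Overkamp}.

Notation is fixed in \S\ref{notation}. Section \ref{linalg} contains the
linear algebra, the main point being Lemma \ref{key}, and \S\ref{avsect}
translates the conditions on the reduction into conditions on $I$. The
criterion is stated and proved in \S\ref{mainsect}. In \S\ref{quadsect},
which is not needed for that proof, we show that the case $p=2$ requires
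no special definition.

\section{Notation and definitions}
\label{notation}

We keep the notation $F$, $v$, $p$, $X$, $\bar X$, $d$ of the
introduction. The valuation ring is not assumed to be henselian. Fix an
extension $\bar v$ of $v$ to a separable closure $F^s$, with inertia
group $I$. For a finite extension $L\subset F^s$ of $F$, put
$I_L=I\cap\Gal(F^s/L)$. We say that $X$ is \emph{semistable over $L$} if
$X\times_F L$ is semistable at the restriction of $\bar v$. Recall that
$X$ is \emph{purely additive} at $v$ if the identity component of the
special fiber of its N\'eron model is unipotent.

For a prime $\ell\ne p$ put $H_\ell=H^1_\et(\bar X,\Z_\ell)$ and
$V_\ell=H_\ell\otimes\Q_\ell$. Then $H_\ell$ is the dual of the Tate
module, and as Galois modules (see \S15 of \cite{Milne})
\begin{equation}
\label{coh}
H^k_\et(\bar X,\Z_\ell)=\wedge^k(H_\ell),\qquad
H^k_\et(\bar X,\Z/n\Z)=
\bigoplus_{\ell^m\|n}\wedge^k(H_\ell)\otimes\Z/\ell^m\Z
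\end{equation}
whenever $p\nmid n$. Since $I$ fixes the roots of unity of $\ell$-power
order, the Weil pairing of a polarization identifies the $I$-module
$V_\ell$ with the rational Tate module, and gives it a non-degenerate
$I$-invariant alternating form $\langle\ ,\ \rangle$.

\begin{defn}
\label{bu}
We call $X$ \emph{briefly unstable} at $v$ if it is purely additive at
$v$ and is semistable over a separable quadratic extension of a field
$M$, where $M=F$ if $p\ne2$, and $M$ may be any finite separable
extension of $F$ with $I_M=I$ if $p=2$.
\end{defn}

For $p=2$, the valuation ring is assumed in \cite{SZ} to be henselian.
The condition $I_M=I$ then says that $M/F$ is unramified, so Definition
\ref{bu} agrees with Definitions 5.2 and 5.3 of \cite{SZ}.

\begin{defn}
For a positive integer $r$, let
\begin{align*}
N(r)&=\{\ell^m \mid \ell \text{ prime},\ m\ge0,\ m(\ell-1)\le r\},\\
N'(r)&=N(r)-\{\ell^m \mid \ell\ge5 \text{ prime},\ m(\ell-1)=r\}.
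\end{align*}
For $0<k<2d$, let $N_k(r)$ be $N'(r)$ if $2\le k\le 2d-2$, and $N(r)$
otherwise.
\end{defn}

\section{Some linear algebra}
\label{linalg}

In this section $\ell$ is a prime, $T$ is a free $\Z_\ell$-module of
finite rank, $g$ is an automorphism of $T$, and $k$, $m$, $r$ are
positive integers. We call $g$ \emph{symplectic} if it preserves a
non-degenerate alternating form on $T\otimes\Q_\ell$. Eigenvalues are
taken in $\bar\Q_\ell$ and counted with multiplicity. The first three
lemmas are known; see Lemma 3.9 of \cite{SZ} for the first and third,
and \cite{variations} for the second.

\begin{lem}
\label{echelon}
Suppose $\varepsilon=\pm1$ and $(g-\varepsilon)^2=0$. Then
$(\wedge^k(g)-\varepsilon^k)^{k+1}=0$.
\end{lem}

\begin{proof}
Replacing $g$ by $\varepsilon g$, assume $\varepsilon=1$. Then
$\wedge^k(g)^t=\wedge^k(1+t(g-1))$ is a polynomial of degree at most $k$
in the integer $t$. Its $(k+1)$-st finite difference at $t=0$, which is
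$(\wedge^k(g)-1)^{k+1}$, therefore vanishes.
\end{proof}

\begin{lem}
\label{mink}
Suppose $(g-1)^r\equiv0\pmod{\ell^m}$, and $\lambda\ne1$ is a root of
unity and an eigenvalue of $g$. Then $\lambda$ has order $\ell^s$ for
some $s\ge1$, and $m\ell^{s-1}(\ell-1)\le r$.
\end{lem}

\begin{proof}
Normalize the valuation on $\bar\Q_\ell$ by $\ord(\ell)=1$. Since
$(\lambda-1)^r/\ell^m$ is an eigenvalue of an endomorphism of $T$, we
have $\ord(\lambda-1)\ge m/r$. But $\ord(\lambda-1)$ is
$1/(\ell^{s-1}(\ell-1))$ if $\lambda$ has order $\ell^s$, and is $0$ if
the order of $\lambda$ is not a power of $\ell$.
\end{proof}

\begin{lem}
\label{sign}
Suppose $T$ has rank $2d>k$, $g$ is symplectic, and $\wedge^k(g)$ is
unipotent. Then $\varepsilon g$ is unipotent for some $\varepsilon=\pm1$
with $\varepsilon^k=1$.
\end{lem}

\begin{proof}
Any $k$ of the $2d$ eigenvalues of $g$ have product $1$. Exchanging one
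factor shows that all the eigenvalues have a common value $\varepsilon$,
and $\varepsilon^k=1$. Since $g$ is symplectic,
$\varepsilon=\varepsilon^{-1}$.
\end{proof}

\begin{lem}
\label{key}
Suppose $k\ge2$, and all the eigenvalues of $g$ are $\ell$-th roots of
unity. Suppose they can be listed as
$\alpha,\beta,\lambda_1,\lambda_2,\dots$ in such a way that $1$,
$\alpha$, $\beta$ are distinct and
$\alpha\lambda_1\cdots\lambda_{k-1}=1$. Then
$$(\wedge^k(g)-1)^{m(\ell-1)}\not\equiv0\pmod{\ell^m}.$$
\end{lem}

\begin{proof}
Let $\O=\Z_\ell[\alpha]$ and $T_\O=T\otimes\O$. The ring $\O$ is a
discrete valuation ring with residue field $\F_\ell$, in which $\ell$
has valuation $\ell-1$. The difference of any two distinct $\ell$-th
roots of unity is a uniformizer; put $\pi=\beta-\alpha$.

Choose $x\in T_\O-\pi T_\O$ with $gx=\alpha x$. The automorphism of $\O$
over $\Z_\ell$ that sends $\alpha$ to $\beta$ acts on $T_\O$, commutes
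with $g$, and is the identity modulo $\pi$. It therefore takes $x$ to a
vector $y$ with
$$gy=\beta y,\qquad y=x+\pi z\quad\text{for some } z\in T_\O.$$
It follows that $(g-\beta)z=x$, while $(g-\beta)x=-\pi x$. Hence $x$ and
$z$ are linearly independent modulo $\pi$, and $P=\O x+\O z$ is a
$g$-stable direct summand of $T_\O$ on which $g$ has eigenvalues
$\alpha$ and $\beta$.

Extend $x,z$ to a basis $x,z,e_1,e_2,\dots$ of $T_\O$ in which $g$ is
upper triangular with diagonal $\alpha,\beta,\lambda_1,\lambda_2,\dots$.
(Choose a suitable $g$-stable flag in $(T_\O/P)[1/\ell]$ and intersect
it with $T_\O/P$.) Let $w=e_1\wedge\dots\wedge e_{k-1}$. The operator
$A=\wedge^k(g)$ acts on the free $\O$-module
$$Q=\wedge^k(T_\O)\big/\bigl(x\wedge z\wedge\wedge^{k-2}(T_\O)\bigr),$$
which has a basis containing $x\wedge w$. A wedge product with two
factors in $P$ vanishes in $Q$. So for $u\in P$ we have, in $Q$,
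$$A(u\wedge w)=\lambda_1\cdots\lambda_{k-1}\,(gu)\wedge w
=\alpha^{-1}(gu)\wedge w.$$
Thus $A$ fixes $x\wedge w$ and multiplies $y\wedge w$ by $\beta/\alpha$.
Subtracting, with $r=m(\ell-1)$,
$$\pi\,(A-1)^r(z\wedge w)=(\beta/\alpha-1)^r\,y\wedge w .$$
The right side is not in $\pi\ell^mQ$, because $(\beta/\alpha-1)^r$ is
$\ell^m$ times a unit and $y\wedge w\equiv x\wedge w\not\equiv 0$ modulo
$\pi Q$. Therefore $(A-1)^r(z\wedge w)\notin\ell^mQ$.
\end{proof}

The next result is the symplectic case of Theorem 3.12 of \cite{SZ},
which is the only case the criterion requires.

\begin{thm}
\label{boundary}
Suppose $\ell\ge5$, $T$ has rank $2d$, and $2\le k\le2d-2$. Suppose $g$
is symplectic, its eigenvalues are roots of unity, and
$(\wedge^k(g)-1)^{m(\ell-1)}\equiv0\pmod{\ell^m}$. Then $\wedge^k(g)$ is
unipotent.
\end{thm}

\begin{proof}
By Lemma \ref{mink} applied to $\wedge^k(g)$, the operator
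$\wedge^k(g^\ell)$ is unipotent. By Lemma \ref{sign},
$\varepsilon g^\ell=(\varepsilon g)^\ell$ is unipotent for some
$\varepsilon=\pm1$ with $\varepsilon^k=1$. Replacing $g$ by
$\varepsilon g$ does not change $\wedge^k(g)$, so we may assume that the
eigenvalues of $g$ are $\ell$-th roots of unity. The cyclotomic
polynomial $\Phi_\ell$ is irreducible over $\Q_\ell$ and has even
degree, so the characteristic polynomial of $g$ has the form
$\Phi_\ell(t)^a(t-1)^{2b}$. It suffices to show that $a=0$.

Suppose $a\ge1$, and let $\zeta$ be a primitive $\ell$-th root of unity.
The eigenvalues of $g$ form $d$ pairs $(\lambda,\lambda^{-1})$. Since
$\ell\ge5$, we may take the first two pairs to be $(\zeta,\zeta^{-1})$
and $(\zeta^2,\zeta^{-2})$. We select $k$ eigenvalues as follows.

If $k$ is even, select $\zeta,\zeta^{-1}$ and $(k-2)/2$ of the last
$d-2$ pairs.

If $k$ is odd, then $3\le k\le 2d-3$, so $d\ge3$, and we may take the
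third pair to be $(1,1)$ or $(\zeta^3,\zeta^{-3})$. (If $\ell=5$ and
$b=0$, then $a\ge2$, and the latter is another copy of the second pair.)
Select $\zeta,\zeta^{-1},1$ or $\zeta,\zeta^2,\zeta^{-3}$ accordingly,
and $(k-3)/2$ of the last $d-3$ pairs.

In every case the selected eigenvalues have product $1$, they include
$\zeta$, and the entry $\zeta^{-2}$ of the second pair is left over.
Lemma \ref{key} with $\alpha=\zeta$ and $\beta=\zeta^{-2}$ now
contradicts the hypothesis.
\end{proof}

\section{Lemmas on abelian varieties}
\label{avsect}

In this section $\ell$ is a prime other than $p$, and $V=V_\ell$.

\begin{thm}[Grothendieck]
\label{groth}
\leavevmode
\begin{enumerate}
\item[(i)] For a finite extension $L\subset F^s$ of $F$, the following
are equivalent: $X$ is semistable over $L$; every element of $I_L$ is
unipotent on $V$; the group $I_L$ acts trivially on $V/V^{I_L}$.
\item[(ii)] $X$ is semistable over some finite Galois extension of $F$.
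In particular, the eigenvalues on $V$ of each $\sigma\in I$ are roots of
unity.
\item[(iii)] $X$ is purely additive at $v$ if and only if $V^I=0$.
\item[(iv)] For $\sigma\in I$, the characteristic polynomial of $\sigma$
on $V$ lies in $\Z[t]$ and is the same for all $\ell\ne p$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i) see 3.5 and 3.8 of \cite{SGA7}, and also \S7.4 of \cite{BLR}.
Parts (ii) and (iv) are 3.6 and 4.3 of \cite{SGA7}. Part (iii) holds
because $V^I$ is the rational Tate module of the special fiber of the
N\'eron model; see \S2 of \cite{SGA7}, and Lemma 2 of \cite{SerreTate}.
\end{proof}

\begin{thm}
\label{signs}
The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is semistable or briefly unstable at $v$,
\item[(b)] there is a function $\varepsilon:I\to\{\pm1\}$ such that
$\varepsilon(\sigma)\sigma$ is unipotent on $V$ for all $\sigma\in I$,
\item[(c)] there is a function $\varepsilon:I\to\{\pm1\}$ such that
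$(\sigma-\varepsilon(\sigma))^2V=0$ for all $\sigma\in I$.
\end{enumerate}
When they hold, $\varepsilon$ is a continuous character, it does not
depend on $\ell$, and it is trivial if and only if $X$ is semistable at
$v$.
\end{thm}

\begin{proof}
Assume (a). If $X$ is semistable, Theorem \ref{groth}i gives (c) with
$\varepsilon=1$. Otherwise $V^I=0$, and $X$ is semistable over a field
$L$ with $[I:I_L]\le2$. The space $W=V^{I_L}$ is $I$-stable. For
$\tau\in I_L$ we have $(\tau-1)V\subseteq W$ by Theorem \ref{groth}i.
Hence $(\tau-1)^2V=0$, and
$$W^\perp=\sum_{\tau\in I_L}\ker(\tau-1)^\perp
=\sum_{\tau\in I_L}(\tau-1)V\subseteq W.$$
An element $\sigma\in I-I_L$ acts on $W$ as an involution with fixed
space $V^I=0$, that is, as $-1$. So
$\langle(\sigma+1)x,w\rangle=\langle x,(\sigma^{-1}+1)w\rangle=0$ for
$x\in V$ and $w\in W$. Thus $(\sigma+1)V\subseteq W^\perp\subseteq W$,
and $(\sigma+1)^2V=0$. This proves (c), and (c) clearly implies (b).

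Assume (b). Since $\varepsilon(\sigma)$ is the only eigenvalue of
$\sigma$, Theorem \ref{groth}i,iv shows that $\varepsilon$ is
independent of $\ell$ and is trivial exactly when $X$ is semistable. Let
$X$ be semistable over the finite Galois extension $K$ of $F$. By
Theorem \ref{groth}i, $V^{I_K}\ne0$. Each $\sigma\in I$ acts on this
space through the finite group $I/I_K$, hence semisimply, hence as the
scalar $\varepsilon(\sigma)$. So $\varepsilon$ is a continuous
character.

Suppose $\varepsilon\ne1$. Then $V^I=0$, so $X$ is purely additive. By
Theorem \ref{groth}i it remains to find a quadratic extension $L/M$ as
in Definition \ref{bu} with $I_L=\ker(\varepsilon)$. If $p\ne2$, then
$I$ has only one open subgroup of index $2$, since wild inertia has odd
order and the tame quotient is procyclic. In this case adjoin to $F$ a
square root of a uniformizer. If $p=2$, write the fixed field of
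$\ker(\varepsilon)$ as $E(\theta)$, where $E=(F^s)^I$. Let $M$ be
generated over $F$ by the coefficients of the quadratic minimal
polynomial of $\theta$ over $E$, and let $L=M(\theta)$.
\end{proof}

\section{Higher cohomology groups}
\label{mainsect}

We first treat one element of $I$ at a time.

\begin{prop}
\label{oneelt}
Suppose $k$, $n$, $r$ are positive integers with $k<2d$, $p\nmid n$, and
$n\notin N_k(r)$, and $\ell\ne p$ is a prime. Suppose $\sigma\in I$ and
$\eta=\pm1$, with $\eta=1$ if $k$ is even. If $(\sigma-\eta)^r$ kills
$H^k_\et(\bar X,\Z_\ell)$ or $H^k_\et(\bar X,\Z/n\Z)$, then
$\varepsilon\sigma$ is unipotent on $V_\ell$ for some $\varepsilon=\pm1$
with $\varepsilon^k=\eta$.
\end{prop}

\begin{proof}
For each prime $q\ne p$, let $g_q$ be the symplectic operator
$\eta\sigma$ on $H_q$. Since $\eta^k=\eta$, the operator
$A_q=\wedge^k(g_q)$ is $\eta\sigma$ acting on $H^k_\et(\bar X,\Z_q)$. By
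Lemma \ref{sign} it suffices to show that $A_\ell$ is unipotent. This is
clear if $(\sigma-\eta)^r$ kills $H^k_\et(\bar X,\Z_\ell)$, so suppose
it kills $H^k_\et(\bar X,\Z/n\Z)$. Note that $n>1$, as $1\in N_k(r)$.

By Theorem \ref{groth}ii,iv, the $A_q$ have a common characteristic
polynomial in $\Z[t]$, whose roots are roots of unity. Suppose it has a
root $\lambda\ne1$. If $q\mid n$ and $q^m\|n$, then
$(A_q-1)^r\equiv0\pmod{q^m}$ by (\ref{coh}). By Lemma \ref{mink}, the
order of $\lambda$ is a power of $q$, and $m(q-1)\le r$. So $n$ has only
one prime factor, and $n=q^m\in N(r)$. Since $n\notin N_k(r)$, we must
have $2\le k\le2d-2$, $q\ge5$, and $r=m(q-1)$. Then $A_q$ is unipotent
by Theorem \ref{boundary}, a contradiction.
\end{proof}

The following statement contains Theorems 5.10 and 6.1 of \cite{SZ}.

\begin{thm}
\label{main}
Suppose $X$ is a $d$-dimensional abelian variety over a field with a
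discrete valuation $v$ of residue characteristic $p\ge0$, and
$\ell\ne p$ is a prime. Suppose $k$, $n$, $r$ are positive integers with
$k<2d$, $k<r$, and $p\nmid n$. Suppose that $n\notin N(r)$, or that
$2\le k\le2d-2$ and $n\notin N'(r)$. Let $H$ be either one of the groups
$H^k_\et(\bar X,\Z_\ell)$ and $H^k_\et(\bar X,\Z/n\Z)$.
\begin{enumerate}
\item[(i)] For odd $k$, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is semistable at $v$,
\item[(b)] $(\sigma-1)^rH=0$ for all $\sigma\in I$.
\end{enumerate}
\item[(ii)] For even $k$, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is semistable or briefly unstable at $v$,
\item[(b)] $(\sigma-1)^rH=0$ for all $\sigma\in I$.
\end{enumerate}
\item[(iii)] For odd $k$, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is semistable or briefly unstable at $v$,
\item[(b)] each $\sigma\in I$ satisfies $(\sigma-1)^rH=0$ or
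$(\sigma+1)^rH=0$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a), and let $\varepsilon$ be the character of Theorem
\ref{signs}. For $\sigma\in I$ and every prime $q\ne p$ we have
$(\sigma-\varepsilon(\sigma))^2H_q=0$. Since $r\ge k+1$, Lemma
\ref{echelon} and (\ref{coh}) give
$(\sigma-\varepsilon(\sigma)^k)^rH=0$. In cases (i) and (ii),
$\varepsilon(\sigma)^k=1$. This proves (b).

Assume (b). Proposition \ref{oneelt} gives for each $\sigma\in I$ a sign
$\varepsilon(\sigma)$ such that $\varepsilon(\sigma)\sigma$ is unipotent
on $V_\ell$. In case (i) it also gives
$\varepsilon(\sigma)=\varepsilon(\sigma)^k=1$. Now (a) follows from
Theorem \ref{signs}.
\end{proof}

The implications (b)$\Rightarrow$(a) did not use the inequality $k<r$,
so Theorems 5.8 and 5.9 of \cite{SZ} follow as well. For completeness we
include a version of Example 6.2 of \cite{SZ}, which shows that no
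element can be removed from $N(r)$ or $N'(r)$.

\begin{ex}
Let $J$ be a non-zero complex abelian variety with an automorphism $u$
such that $\Phi_\ell(u)=0$: an elliptic curve if $\ell=2$, and the
Jacobian of $y^2=x^\ell+1$ if $\ell$ is odd. Over $F=\C((t))$, let $X$
be the product of a non-zero constant abelian variety and the twist of
$J$ by a surjection $I\to\langle u\rangle$. Then $X$ is not semistable,
and it is not purely additive. Each $\sigma\in I$ acts on
$H^k_\et(\bar X,\Z_\ell)$ by an operator $A$ with $A^\ell=1$. So
$(A-1)^\ell\in\ell(A-1)\Z[A]$, and $(A-1)^r\equiv0\pmod{\ell^m}$
whenever $r>m(\ell-1)$. If $\ell\le3$ or $k\in\{1,2d-1\}$, then on each
K\"unneth summand $A=1$ or $\Phi_\ell(A)=0$. In these cases
$(A-1)^{\ell-1}\equiv0\pmod\ell$, so the congruence holds for
$r=m(\ell-1)$ too.
\end{ex}

\section{Quadratic extensions in residue characteristic $2$}
\label{quadsect}

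Lemma 7.2 of \cite{SZ} shows that when $p=2$ one may take $M=F$ in
Definition \ref{bu}, provided that the valuation ring is henselian and
the residue field is separably closed or algebraic over $\F_2$. A
standard argument in Galois cohomology removes these conditions.

\begin{prop}
Suppose $X$ is briefly unstable at $v$. Then $X$ is semistable over a
separable quadratic extension of $F$.
\end{prop}

\begin{proof}
We may assume $p=2$. Let $D$ be the decomposition group of $\bar v$. Its
fixed field $F^h$ is a henselization of $F$, and $D/I$ is the absolute
Galois group of the residue field. Since that field has characteristic
$2$, Artin--Schreier theory gives $H^2(D/I,\Z/2\Z)=0$ (see II.2.2 of
\cite{SerreCG}). The non-trivial character $\varepsilon$ of Theorem
\ref{signs} is invariant under conjugation by $D$, because conjugate
operators have the same eigenvalues. By the exact sequence
$$H^1(D,\Z/2\Z)\to H^1(I,\Z/2\Z)^{D/I}\to H^2(D/I,\Z/2\Z),$$
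it extends to a quadratic character of $D$.

This character cuts out a field $F^h(\theta)$, where $\theta^2=c$ if $F$
has characteristic $0$, and $\theta^2+\theta=c$ if $F$ has
characteristic $2$, for some $c\in F^h$. If $c'\in F^h$ is close enough
to $c$, then by Hensel's lemma $c'/c$ is a square in $F^h$ in the first
case, and $c'-c=u^2+u$ with $u\in F^h$ in the second. As $F$ is dense in
$F^h$, we may therefore take $c\in F$. Then $L=F(\theta)$ is a separable
quadratic extension of $F$ with $I_L=\ker(\varepsilon)$, and Theorem
\ref{groth}i applies.
\end{proof}

Thus in Theorem \ref{main}, for every $F$ and $v$, ``briefly unstable''
means purely additive at $v$ and semistable over a separable quadratic
extension of $F$.

\end{document}
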